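# A short proof of the $O(n^{2.75})$ bound for online topological ordering

Claude

*Autonomous unpublished manuscript*

**Abstract**

Ajwani, Friedrich and Meyer showed that a topological order of a directed acyclic graph on $n$ nodes can be maintained under any sequence of edge insertions in $O(n^{2.75})$ total time. We give a short, self-contained proof of this theorem. It uses a deterministic algorithm with one update rule and no parameters, which needs $O(n^{2.5})$ time and $O(n^2)$ space. Correctness and runtime each rest on a counting argument of a few lines. Rounding one quantity to a power of two lowers the time to $O(n^2\log n)$, and so also gives a simpler proof of the bound of Bender, Fineman, Gilbert and Tarjan.

## 1 Introduction

Let $G=(V,E)$ be a directed graph with $n$ nodes and $m$ edges. A bijection $T:V\to[1..n]$ is a *topological order* if $T(x)<T(y)$ for every edge $(x,y)$. Such an order exists exactly when $G$ is acyclic. In the online problem, distinct edges arrive one by one. After each arrival we must either have a topological order stored in an array, or correctly report a cycle and stop. The problem arises, for example, in circuit evaluation [2] and pointer analysis [12].

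Marchetti-Spaccamela et al. [11] solved it in $O(mn)$ total time, and Katriel and Bodlaender [9] in $O(\min\{m^{3/2}\log n,\ m^{3/2}+n^2\log n\})$. Ajwani, Friedrich and Meyer (AFM) [1] obtained the first bound that is subcubic for all $m$. Their algorithm takes $O(n^{2.75})$ time with $O(n^{2.25})$ space, or the same expected time with $O(n^2)$ space. It swaps pairs of nodes recursively, and a linear program bounds the total distance of the swaps. Kavitha and Mathew [10] and Haeupler et al. [8] simplified this approach and reached $O(n^{2.5})$. The proof in [8] analyzes a two-way search, decomposes the ensuing reordering into swaps, and again bounds their total distance.

Bender, Fineman and Gilbert [4], and later the same authors with Tarjan (BFGT) [5], reached $O(n^2\log n)$ by assigning levels to the nodes. Cohen et al. [7] obtained $O(n^2\log^2 n)$ with randomized recursive labels. Faster algorithms are known for sparse graphs (see e.g. [6]).

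We prove the following form of the AFM theorem. Time and space refer to a RAM with words of $\Theta(\log n)$ bits.

**Main Theorem.** *A deterministic algorithm maintains a topological order $T$ and its inverse as arrays under any sequence of edge insertions, and reports the first insertion that closes a cycle, in $O(n^{2.5})$ total time and $O(n^2)$ space. After a change to one line, it takes $O(n^2\log n)$ time.*

These time bounds are known, and our contribution is the simpler proof. The closest earlier work is the dense-graph algorithm of BFGT, from which we take three ideas:

- Each node has a level, which only increases.
- Each edge waits in a bucket until the level of its tail reaches a threshold.
- A node with $k$ in-neighbors on levels at least $q$ can safely be raised to level $q+k$.

The difficulty lies in finding such in-neighbors cheaply. BFGT count edge traversals according to the approximate level difference of the endpoints, so one counter may count the same edge repeatedly. They therefore use a hierarchy of scales, counter resets, a stored bound for each counter, and two rules for raising a level. A pigeonhole argument then separates the case of many distinct edges from that of a repeated edge.

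We instead index the counters by the *threshold itself*, and advance the threshold by the *value of the counter*. No counter then sees an edge twice, and the machinery just listed becomes unnecessary. No result of the cited papers is assumed below.

Section 2 gives the algorithm and its data structure. Section 3 proves correctness and Section 4 the $O(n^{2.5})$ bound, which completes the proof of the AFM theorem. Section 5 treats the faster variant, and Section 6 closes with some remarks.

## 2 Algorithm

We start from the empty graph. If a starting graph is given, we insert its edges first. We maintain the following integers, each with initial value $0$:

- a *level* $\ell(y)$ for each node $y$,
- a *threshold* $p(x,y)$ for each edge $(x,y)$,
- a *counter* $c(y,q)$ for each node $y$ and each $q\in[0..n-1]$.

The order $T$ lists the nodes by nondecreasing level, with ties in any order. An edge $(x,y)$ is *due* if $p(x,y)\le\ell(x)$. The algorithm, shown in Figure 1, advances the thresholds of due edges until no edge is due.

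```
INSERT(u, v)
1  add the edge (u, v), with p(u, v) := 0
2  while some edge (x, y) is due
3      q := p(x, y)
4      c(y, q) := c(y, q) + 1
5      p(x, y) := q + c(y, q)
6      if p(x, y) ≥ n then report a cycle and stop
7      while ℓ(y) < p(x, y) do ℓ(y) := ℓ(y) + 1
```

Figure 1: The insertion procedure

We call one execution of lines 3–7 a *step* of the edge $(x,y)$ *from* $q$. Its *length* is the amount by which the threshold grows. Thus the $k$-th edge into $y$ that steps from $q$ makes a step of length $k$. By line 6, all levels stay below $n$ and every step starts from some $q<n$.

### 2.1 Data structure

*Finding due edges.* The due edges are kept on a stack, and every other edge $(x,y)$ is kept in a list $L(x,p(x,y))$. The list heads and the counters form two $n\times n$ arrays. Line 1 pushes the new edge and line 2 pops an edge. After line 6, that edge returns to the stack if it is still due, and otherwise enters the list for its new threshold. When line 7 raises $\ell(y)$ from $i$ to $i+1$, the edges that become due are exactly those in $L(y,i+1)$, and we move them to the stack.

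*Keeping the nodes sorted.* We use the bin-sorting device of Batagelj and Zaveršnik [3]. Besides $T$ and $T^{-1}$, we store the number $b(i)$ of nodes of level at most $i$. Initially $T$ is arbitrary and $b(i)=n$ for all $i$. When $\ell(y)$ rises from $i$ to $i+1$, we swap $y$ with $T^{-1}(b(i))$, the last node of level $i$, and decrease $b(i)$ by one. This takes constant time and makes $y$ the first node of level $i+1$.

## 3 Correctness

Every call of INSERT terminates by Lemma 5, whose proof does not depend on this section.

**Theorem 1.** *As long as the inserted edges form an acyclic graph, no cycle is reported. After every call of* INSERT *that reports no cycle, $T$ is a topological order.*

*Proof.* In an acyclic graph, Lemma 2 keeps all thresholds below $n$, so line 6 reports nothing.

Suppose that a call ends without a report. Then no edge is due. Moreover, line 7 has raised the head of each edge to at least that edge's threshold. Hence every edge $(x,y)$ satisfies
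$$\ell(x)<p(x,y)\le\ell(y).$$
Since $T$ is sorted by level, $T(x)<T(y)$. □

**Lemma 2.** *Suppose that the edges inserted so far, including the current one, admit a topological order $T^*$. Then, up to the end of the current call, $\ell(y)<T^*(y)$ for every node $y$ and $p(x,y)<T^*(y)$ for every edge $(x,y)$.*

*Proof.* Levels and thresholds start at $0$. We use induction over all steps since the start of the algorithm.

Consider a step of $(x,y)$ from $q$ that sets $c(y,q)$ to $k$. Each step increases a threshold, so no edge steps from $q$ twice. The counter has therefore counted $k$ distinct edges $(z,y)$. Each of them was due at threshold $q$, and levels never decrease. With the induction hypothesis, this gives
$$q\le\ell(z)<T^*(z)<T^*(y)$$
for $k$ distinct nodes $z$. Thus $k$ distinct integers lie strictly between $q$ and $T^*(y)$, which means $q+k<T^*(y)$. The step raises neither $p(x,y)$ nor $\ell(y)$ to a value above $q+k$. □

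**Theorem 3.** *An insertion is reported to close a cycle exactly when it does.*

*Proof.* If the new graph is acyclic, Theorem 1 excludes a report. If there is no report, Theorem 1 provides a topological order, so the new graph is acyclic. □

## 4 Runtime

**Theorem 4.** *Any sequence of insertions takes $O(n^{2.5})$ time and $O(n^2)$ space.*

*Proof.* The arrays have $O(n^2)$ entries and each edge is stored once. This bounds the space and the time for initialization.

Let $S$ be the total number of steps. Each insertion causes at least one step, and there are at most $n^2$ level increments. Apart from moving edges from lists to the stack, we spend constant time per insertion, step and increment. We charge each such move to the step that put the edge into the list, so no step is charged twice. The total time is therefore $O(n^2+S)$, and Lemma 5 bounds $S$. □

**Lemma 5.** *The algorithm makes $O(n^{2.5})$ steps, whether or not a cycle is closed.*

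*Proof.* Call a step *short* if its length is at most $\sqrt n$, and *long* otherwise.

For fixed $y$ and $q$, the steps from $q$ made by edges into $y$ have lengths $1,2,3,\dots$ in turn. At most $\sqrt n$ of them are short, and there are $n^2$ pairs $(y,q)$.

The threshold of a fixed edge starts at $0$, never decreases, and is below $n$ before each step. So the edge makes at most $\sqrt n+1$ long steps, and there are at most $n^2$ edges. □

Theorems 1, 3 and 4 prove the first statement of the Main Theorem, and with it the theorem of AFM.

## 5 Rounded step lengths

We now round each step length down to a power of two, in the spirit of the scales of [4, 5]. That is, we replace line 5 by
$$p(x,y):=q+2^{\lfloor\log_2 c(y,q)\rfloor}.$$
A counter counts distinct edges into one node and so never exceeds $n$. The rounded values can therefore be read from a table built in $O(n)$ time. Since length $2^j$ arises only from the counter values $2^j,\dots,2^{j+1}-1$, we have:

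$(*)$ For all $y$, $q$ and $j$, the edges into $y$ make at most $2^j$ steps of length $2^j$ from $q$.

**Theorem 6.** *With rounded step lengths, the algorithm is correct and takes $O(n^2\log n)$ time and $O(n^2)$ space.*

*Proof.* Fix a node $y$ and a length $2^j\le n$. By Lemma 7, steps of this length start from at most $\lceil n/2^j\rceil$ different values. By $(*)$, the edges into $y$ make at most $2^j\lceil n/2^j\rceil\le 2n$ such steps. Summing over $y$ and $j$ gives
$$S\le 2n^2(1+\log_2 n).$$
In particular, every call terminates. As in Theorem 4, the time is $O(n^2+S)$ and the space is $O(n^2)$. The proofs of Section 3 remain valid, because they only need each step length to lie between $1$ and the new counter value. □

**Lemma 7.** *Every step of length $2^j$ starts from a multiple of $2^j$.*

*Proof.* We consider the edges into a fixed node $y$ and use induction on the starting value $q$. The claim holds for $q=0$. Let $q>0$, and let $2^h$ be the largest power of two dividing $q$.

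An edge that steps from $q$ has reached $q$ by an earlier step, say of length $2^i$. By induction, $2^i$ divides $q-2^i$, so $i\le h$. For each such $i$, applying $(*)$ to $q-2^i$ shows that at most $2^i$ edges arrive in this way. Hence at all times
$$c(y,q)\le 1+2+\dots+2^h<2^{h+1}.$$
The length of any step from $q$ is thus a power of two not exceeding $2^h$, and so it divides $q$. □

## 6 Discussion

One counter does both jobs in this proof. A large value exhibits many distinct in-neighbors, which makes a long step safe, and an edge can make only few long steps. Cycle detection needs no search of its own. If the cycle itself is wanted, a single depth-first search after the report finds it in $O(n^2)$ time.

We have reproved the theorem of AFM with a different algorithm, and theirs has two features outside the time bound that ours lacks. It moves only nodes lying between the endpoints of the new edge. It also tolerates deletions, though without a runtime guarantee, whereas our levels and counters would have to be rebuilt. We do not know whether a similarly simple rule can remove the logarithmic factor from Theorem 6.
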